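# A Short Proof of the Error Exponent of Universal Decoding from Vector-Quantized Codewords

Claude

*Autonomous unpublished manuscript*

**Abstract.** In biometric and content identification, a noisy query is matched against a database that holds only quantized versions of randomly drawn vectors. Merhav (2016) found the random coding error exponent of a universal decoder for this problem. He also showed that maximum likelihood (ML) decoding has the same exponent if all channel transition probabilities are positive. We give a short proof of both results. The upper bound on the error probability uses the mean of one codeword count and the data processing inequality. The lower bound uses an elementary inequality for the maximum of independent bounded random variables. Neither needs a concentration estimate or an approximation of the likelihood function. Positivity is not needed either, which proves Merhav's conjecture that this condition can be removed.

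## 1. Introduction

An identification system works in two phases. During enrollment, exponentially many independent source vectors are quantized and stored. During identification, the system receives a noisy copy of one of the unquantized vectors and must find its index. This is a random coding problem in which the decoder sees only compressed codewords.

The capacity of such systems was studied by Willems *et al.* [12] and, under a storage constraint, by Tuncel [10]. Dasarathy and Draper obtained an achievable error exponent with the maximum mutual information decoder [2], and later a converse [3]. Merhav [8] proposed a better universal decoder, and his main theorem gives its exponent for a natural ensemble of quantizers. Elkayam and Feder [4], [5] have developed a general theory of universal decoding in terms of pairwise error probabilities, but in the present model those probabilities would still have to be evaluated. We know of no proof of Merhav's theorem other than the original one.

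That proof has two parts. The upper bound on the error probability estimates the joint law of the stored word and the query, and then analyzes the tails of a binomial count in two regimes. The lower bound shows, by double-exponential concentration, that most quantizers have evenly filled cells. It then approximates the likelihood by a perturbation argument, which requires a positive channel. Finally, it compares the exact and approximate ML decoders by extending a lemma of Lapidoth and Ziv [7].

We avoid all of these steps. Our contributions are the following.

1. The upper bound is derived from a first moment. Along the way, one term in the exponent of [8] turns out to be redundant.
2. The lower bound is derived from one elementary lemma. It holds for every decoder, and separately for every quantizer that has no encoding failures.
3. Both bounds hold for all discrete memoryless channels. Hence the universal decoder always attains the ML exponent, as conjectured in [8].

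Sections 2 and 3 give the notation and the model, and Section 4 explains the idea. Section 5 states the main theorem and proves the upper bound. Section 6 proves the lower bound, and Section 7 concludes.

## 2. Notation Conventions

Alphabets are finite, logarithms are natural, and $[t]_+=\max\{t,0\}$. Vectors of length $n$ are in bold face. Information measures under a distribution $Q=Q_{XYZ}$ carry the subscript $Q$. Type classes are denoted by $\mathcal T(Q_X)$ and conditional type classes by $\mathcal T(Q_{X|Y}|\mathbf y)$. The conditional type class of $\mathbf y$ given $\mathbf z$ is $\mathcal T(\mathbf y|\mathbf z)$.

We write $a\lesssim b$ if $a\le (n+1)^c\,b$, where $c$ depends only on the alphabet sizes. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

For a memoryless source $G$ and a memoryless channel $W$, we abbreviate two functions of $Q$:

$$
D_G=D(Q_X\|G),\qquad D_W=\sum_{x,y,z}Q(x,y,z)\log\frac{Q_{Z|XY}(z|x,y)}{W(z|x)} .
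$$

We use the following standard facts [1, Chap. 2]. The number of joint types is polynomial in $n$. For a joint type $Q$ and $\mathbf y\in\mathcal T(Q_Y)$,

$$
e^{nH_Q(X|Y)}\lesssim|\mathcal T(Q_{X|Y}|\mathbf y)|\le e^{nH_Q(X|Y)}, \tag{1}
$$

and likewise for other groups of variables, with or without conditioning. For $(\mathbf x,\mathbf y,\mathbf z)\in\mathcal T(Q)$,

$$
G(\mathbf x)=e^{-n[H_Q(X)+D_G]},\qquad W(\mathbf z|\mathbf x)=e^{-n[H_Q(Z|X,Y)+D_W]}. \tag{2}
$$

By the chain rule, the product of these is

$$
G(\mathbf x)W(\mathbf z|\mathbf x)=e^{-n[H_Q(X,Z|Y)+I_Q(X;Y)+D_G+D_W]}. \tag{3}
$$

## 3. Problem Formulation

### 3.1 General Setting

Fix an identification rate $R\ge0$ and let $M=\lfloor e^{nR}\rfloor+1$. The vectors $\mathbf X_1,\ldots,\mathbf X_M\in\mathcal X^n$ are drawn independently from $G$. Letters with $G(x)=0$ never occur, and we delete them from $\mathcal X$. The database holds the words $\mathbf Y_m=f(\mathbf X_m)\in\mathcal Y^n$, where $f$ is a lossy encoder.

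An index $m$ is chosen uniformly, and $\mathbf X_m$ is sent through $W$ to produce $\mathbf Z\in\mathcal Z^n$. The decoder knows $f$ and estimates $m$ from $\mathbf Z$ and the database.

For a fixed $f$, let $(\mathbf X,\mathbf Y,\mathbf Z)$ be the triple belonging to the true index, and let $P$ be its law. The stored words are i.i.d. with law $P(\mathbf y)$. Given $m$ and the database, the query has law $P(\mathbf z|\mathbf y_m)$. The ML decoder maximizes this likelihood, and it minimizes the error probability.

### 3.2 The Ensemble of Encoders

The ensemble is that of [8, Sec. 3.2]. Let $\mathcal X\subseteq\mathcal Y$ and $\Delta>0$. Each source type $Q_X$ is assigned a conditional type $Q_{Y|X}$, in such a way that $Q_X\mapsto Q_Y$ is one-to-one. Thus $Q_Y$ determines $Q_{XY}$. Each source type also has a sub-code $\mathcal C_Q\subseteq\mathcal T(Q_Y)$.

* If $H_Q(X)<\sqrt\Delta$, the type is encoded losslessly. Here $Y=X$ under $Q$, $\mathcal C_Q=\mathcal T(Q_Y)$, and $f(\mathbf x)=\mathbf x$.
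* Otherwise, $\mathcal C_Q$ consists of $L=\lceil e^{n[I_Q(X;Y)+\Delta]}\rceil$ independent words $\mathbf U_1,\ldots,\mathbf U_L$, uniform on $\mathcal T(Q_Y)$. The word $f(\mathbf x)$ is chosen from $\mathcal C_Q\cap\mathcal T(Q_{Y|X}|\mathbf x)$. If this set is empty, encoding fails.

In both cases $|\mathcal C_Q|\lesssim e^{n[I_Q(X;Y)+\Delta]}$. Let $\mathcal C$ be the union of the sub-codes. In [8], $f(\mathbf x)$ is chosen by a random ranking, and $H_Q(X|Y)$ is assumed to be bounded away from zero for the lossy types. Our proof allows any rule of choice and does not use that assumption.

Call $f$ *covering* if encoding fails for no $\mathbf x$. By (1), each $\mathbf U_\ell$ falls in $\mathcal T(Q_{Y|X}|\mathbf x)$ with probability $\gtrsim e^{-nI_Q(X;Y)}$. Therefore

$$
\eta_n:=\Pr\{f\text{ is not covering}\}\le|\mathcal X|^n\exp\{-(n+1)^{-c}e^{n\Delta}\}, \tag{4}
$$

which vanishes faster than any exponential in $n$.

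As in [8], the conditional types represent a given functional $Q_X\mapsto Q_{Y|X}$ on the simplex. Precisely, let $\mathcal S$ be the set of joint distributions $Q_{XY}$ defined by the functional, and let $\mathcal S_n$ be the set of joint types used at length $n$. We take this convention to mean that every member of either set is within distance $o(1)$ of a member of the other, uniformly. It is used only in passing to the limit $n\to\infty$.

## 4. The Basic Idea

For $\mathbf y\in\mathcal C_Q$, define

$$
N(\mathbf y|\mathbf z)=|\mathcal T(\mathbf y|\mathbf z)\cap\mathcal C|,\qquad
s(\mathbf y,\mathbf z)=N(\mathbf y|\mathbf z)\,e^{-n[I_Q(X;Y)+D_G]}. \tag{5}
$$

Merhav's universal decoder selects an index $m$ that minimizes $s(\mathbf y_m,\mathbf z)$. It does not depend on $W$. Our analysis rests on two observations.

The first is that $N$ may be replaced by its mean. The resulting expression differs from that of [8] only at types with $I_Q(Y;Z)>I_Q(X;Y)$. These types can be ignored, because the true channel already gives $I(Y;Z)\le I(X;Y)$ at no cost in divergence.

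The second is that a lower bound on the error probability requires only a lower bound on the likelihoods. The ML error probability is determined by the sum of the likelihoods minus their maximum, and this difference is monotone in each likelihood. We may therefore keep only the contribution of one joint type, and of those quantization cells that are not too small. What remains has a known total mass and a known pointwise ceiling. These two numbers suffice, however the mass is arranged.

## 5. Main Result

Let $P_{\rm u}(f)$ be the error probability of the universal decoder for a given $f$, with ties broken arbitrarily. Let $\bar P_{\rm u}$ be its ensemble average. The exponent in [8, Theorem 1] is

$$
\begin{aligned}
E(R)=\inf_{Q_X}\min_{Q_{Z|Y}}\Big\{&D(Q_X\|G)+\min_{\tilde Q_{X|YZ}}D(\tilde Q_{XZ|Y}\|Q_{X|Y}\times W|Q_Y)\\
&+\max\big\{[I_Q(Y;Z)-I_Q(X;Y)]_+,\ [I_Q(Y;Z)+D(Q_X\|G)-R]_+\big\}\Big\},
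\end{aligned}\tag{6}
$$

where the inner minimum is subject to $\sum_z Q_{Z|Y}(z|y)\tilde Q_{X|YZ}(x|y,z)=Q_{X|Y}(x|y)$.

**Theorem 1.** *In the model of Section 3, for every source $G$, channel $W$ and rate $R\ge 0$,*

$$
E(R)-2\Delta\le\liminf_{n\to\infty}\frac{-\log\bar P_{\rm u}}{n}\le\limsup_{n\to\infty}\frac{-\log\bar P_{\rm u}}{n}\le E(R)+\Delta. \tag{7}
$$

*If instead $\Delta=\Delta_n\to0$ with $n\Delta_n/\log n\to\infty$, then the limit exists and equals $E(R)$.*

In [8], $\Delta$ is arbitrarily small and terms of order $\Delta$ are dropped. Theorem 1 is thus the main theorem of [8], with those terms displayed.

Before the proof, we simplify (6). The choices of $Q_X$, $Q_{Z|Y}$ and $\tilde Q_{X|YZ}$ amount to the choice of one distribution $Q_{XYZ}$ with $Q_{XY}\in\mathcal S$. The second divergence in (6) is then $D_W$, since the factor $Q_{X|Y}$ cancels inside the logarithm.

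Let $\mathcal Q$ be the set of these distributions with $D_W<\infty$. Let $\mathcal Q_n$ be the set of joint types with $Q_{XY}\in\mathcal S_n$ and $D_W<\infty$. Define

$$
\begin{aligned}
J_-(Q)&=D_G+D_W+[\min\{I_Q(X;Y),I_Q(Y;Z)\}+D_G-R]_+,\\
J(Q)&=D_G+D_W+[I_Q(Y;Z)+D_G-R]_+,\\
J_+(Q)&=D_G+D_W+\max\big\{[I_Q(Y;Z)-I_Q(X;Y)]_+,\ [I_Q(Y;Z)+D_G-R]_+\big\}.
\end{aligned}
$$

Then (6) reads $E(R)=\inf_{\mathcal Q}J_+$.

**Lemma 1.** $E(R)=\inf_{\mathcal Q}J=\inf_{\mathcal Q}J_-$.

*Proof.* We have $J_-\le J\le J_+$, with equality throughout when $I_Q(Y;Z)\le I_Q(X;Y)$. If $I_Q(Y;Z)>I_Q(X;Y)$, put $Q^\circ(x,y,z)=Q_{XY}(x,y)W(z|x)$. This member of $\mathcal Q$ has $D_W=0$. By data processing, it also has $I_{Q^\circ}(Y;Z)\le I_Q(X;Y)$. Hence

$$
J_+(Q^\circ)\le D_G+[I_Q(X;Y)+D_G-R]_+\le J_-(Q).
$$

In both cases $J_-(Q)\ge E(R)$. ∎

So the term $[I_Q(Y;Z)-I_Q(X;Y)]_+$ can be deleted from (6). Rounding distributions to types (see the Appendix) now gives

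$$
\lim_{n\to\infty}\min_{\mathcal Q_n}J_-=\lim_{n\to\infty}\min_{\mathcal Q_n}J=E(R). \tag{8}
$$

*Proof of Theorem 1.* We begin with the pairwise error bound of [8], which we rederive. Fix a covering $f$. For $\mathbf y\in\mathcal C_Q$, the one-to-one assumption gives $f^{-1}(\mathbf y)\subseteq\mathcal T(Q_{X|Y}|\mathbf y)$. Hence $P(\mathbf y)\le e^{-n[I_Q(X;Y)+D_G]}$, by (1) and (2).

It follows that for each $\mathbf y'\in\mathcal C$, the set $\mathcal T(\mathbf y'|\mathbf z)\cap\mathcal C$ has $P$-probability at most $s(\mathbf y',\mathbf z)$. For a given $\mathbf z$ there are polynomially many such sets, and $s(\cdot,\mathbf z)$ is constant on each. Thus

$$
P\{\mathbf y':s(\mathbf y',\mathbf z)\le s(\mathbf y,\mathbf z)\}\lesssim s(\mathbf y,\mathbf z).
$$

Apply the union bound to the $M-1$ competitors. Then sum over all codewords that were eligible to be $f(\mathbf x)$, rather than only the chosen one:

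$$
\begin{aligned}
P_{\rm u}(f)&\lesssim\sum_{\mathbf x,\mathbf z}G(\mathbf x)W(\mathbf z|\mathbf x)\min\{1,e^{nR}s(f(\mathbf x),\mathbf z)\}\\
&\le\sum_{Q\in\mathcal Q_n}\ \sum_{\mathbf y\in\mathcal C_Q}\ \sum_{(\mathbf x,\mathbf z)\in\mathcal T(Q_{XZ|Y}|\mathbf y)}G(\mathbf x)W(\mathbf z|\mathbf x)\min\{1,e^{nR}s(\mathbf y,\mathbf z)\}.
\end{aligned}\tag{9}
$$

The last expression is nonnegative and is defined for every codebook, so we may average it over all codebooks.

Fix $Q$. For a random sub-code, bound the sum over $\mathcal C_Q$ by the sum over $\mathbf y=\mathbf U_1,\ldots,\mathbf U_L$, and condition the $\ell$-th term on $\mathbf U_\ell=\mathbf y$. Each of the other $L-1$ words falls in $\mathcal T(\mathbf y|\mathbf z)$ with probability $\asymp e^{-nI_Q(Y;Z)}$. No other sub-code meets this class. Therefore

$$
\mathbb E[N(\mathbf y|\mathbf z)\mid\mathbf U_\ell=\mathbf y]\lesssim1+e^{n[I_Q(X;Y)+\Delta-I_Q(Y;Z)]}. \tag{10}
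$$

For a lossless type, $N$ itself obeys this bound, because $N\le e^{nH_Q(Y|Z)}$ and $I_Q(X;Y)=H_Q(Y)$.

The function $\min\{1,\cdot\}$ is concave. By Jensen's inequality, (5) and (10), the conditional mean of the minimum in (9) is

$$
\lesssim\exp\big\{n\Delta-n[\min\{I_Q(X;Y),I_Q(Y;Z)\}+D_G-R]_+\big\}.
$$

By (1) and (3), the weights $G(\mathbf x)W(\mathbf z|\mathbf x)$ in the innermost sum add up to at most $e^{-n[I_Q(X;Y)+D_G+D_W]}$. The middle sum has $\lesssim e^{n[I_Q(X;Y)+\Delta]}$ terms. The product of these three bounds is $e^{-n[J_-(Q)-2\Delta]}$. Summing over $Q$ and allowing for non-covering encoders, we obtain

$$
\bar P_{\rm u}\lesssim\exp\Big\{-n\Big[\min_{\mathcal Q_n}J_--2\Delta\Big]\Big\}+\eta_n .
$$

With (4) and (8), this proves the first inequality in (7). The last inequality follows from Theorem 2 below. The polynomial factors in both bounds do not depend on $\Delta$, and $\eta_n$ remains super-exponentially small when $n\Delta_n/\log n\to\infty$. This gives the assertion for $\Delta_n\to0$. ∎

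*Remark.* The term $1$ in (10) counts $\mathbf y$ itself. It accounts for a competitor being quantized to the same word as the true vector. The binomial analysis in [8] counts only the other codewords, and so it arrives at $J_+$ rather than $J_-$. Lemma 1 shows that the exponent is unaffected.

## 6. A Matching Lower Bound for Every Decoder

The next theorem contains [8, Theorem 2] and removes its assumption that $W$ is positive.

**Theorem 2.** *For every channel $W$, every covering $f$ and every $Q\in\mathcal Q_n$, the error probability of any decoder satisfies*

$$
P_{\rm e}(f)\gtrsim e^{-n[J(Q)+\Delta]}. \tag{11}
$$

*Consequently, no decoder has an ensemble error exponent above $E(R)+\Delta$, and the conclusions of Theorem 1 also hold for the ML decoder.*

We use a general lemma in the spirit of Gallager's result that the random coding bound is tight for the average code [6]. Capping the likelihood by a multiple of an auxiliary output distribution is a device familiar from converse proofs [11], [9]. The function $\psi$ below is also familiar: $\psi(t)/(Mt)$ is the exact random coding error probability of a noiseless channel with $1/t$ equiprobable inputs (cf. [9, Theorem 15]).

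**Lemma 2.** *Let $M\ge2$ codewords be drawn independently from $P(\mathbf y)$, and let a uniformly chosen one be sent through a channel $P(\mathbf z|\mathbf y)$. Let $q$ be a distribution on the outputs and let $K>0$. Suppose that a function $\nu$ satisfies*

$$
0\le\nu(\mathbf y,\mathbf z)\le P(\mathbf y)\min\{P(\mathbf z|\mathbf y),\,Kq(\mathbf z)\},
$$

*and put $p=\sum_{\mathbf y,\mathbf z}\nu(\mathbf y,\mathbf z)$. Then every decoder has average error probability*

$$
P_{\rm e}\ge\frac p4\min\Big\{1,\frac{(M-1)p}{K}\Big\}.
$$

*Proof.* Given the codewords, the probability of correct decoding is at most $\frac1M\sum_{\mathbf z}\max_mP(\mathbf z|\mathbf Y_m)$. Hence

$$
P_{\rm e}\ge\frac1M\sum_{\mathbf z}\mathbb E\Big[\sum_mP(\mathbf z|\mathbf Y_m)-\max_mP(\mathbf z|\mathbf Y_m)\Big].
$$

The function $\sum_ma_m-\max_ma_m=\min_j\sum_{m\ne j}a_m$ is nondecreasing in each argument. For each $\mathbf z$, we may therefore lower $P(\mathbf z|\mathbf Y_m)$ to $Kq(\mathbf z)B_m$, where

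$$
B_m=\frac{\nu(\mathbf Y_m,\mathbf z)}{KP(\mathbf Y_m)q(\mathbf z)}\in[0,1]\qquad(0/0:=0).
$$

The $B_m$ are i.i.d., and their mean $\mu(\mathbf z)$ satisfies $\sum_{\mathbf z}q(\mathbf z)\mu(\mathbf z)=p/K$. Since $\max_mB_m\le1-\prod_m(1-B_m)$,

$$
\mathbb E\Big[\sum_mB_m-\max_mB_m\Big]\ge\psi(\mu(\mathbf z)),\qquad\psi(t):=Mt-1+(1-t)^M .
$$

The function $\psi$ is convex on $[0,1]$, so

$$
P_{\rm e}\ge\frac KM\sum_{\mathbf z}q(\mathbf z)\psi(\mu(\mathbf z))\ge\frac KM\,\psi(p/K).
$$

Finally, $\psi(0)=\psi'(0)=0$, and $\psi'(t)=M[1-(1-t)^{M-1}]$ is concave. Thus

$$
\psi(t)\ge\frac{t\,\psi'(t)}2\ge\frac{Mt}2\big(1-e^{-(M-1)t}\big)\ge\frac{Mt}4\min\{1,(M-1)t\}.
$$

Taking $t=p/K$ completes the proof. ∎

*Proof of Theorem 2.* Let $g=G[\mathcal T(Q_X)]\asymp e^{-nD_G}$. Call a word $\mathbf y\in\mathcal C_Q$ *heavy* if $P(\mathbf y)\ge g/(2|\mathcal C_Q|)$. Every heavy word satisfies

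$$
P(\mathbf y)\gtrsim e^{-n[I_Q(X;Y)+D_G+\Delta]}. \tag{12}
$$

For heavy $\mathbf y$, define

$$
\nu(\mathbf y,\mathbf z)=P\{\mathbf Y=\mathbf y,\ \mathbf Z=\mathbf z,\ (\mathbf X,\mathbf Y,\mathbf Z)\in\mathcal T(Q)\},
$$

and set $\nu=0$ otherwise. Clearly $\nu(\mathbf y,\mathbf z)\le P(\mathbf y)P(\mathbf z|\mathbf y)$.

*The mass of $\nu$.* The encoder maps $\mathcal T(Q_X)$ into $\mathcal C_Q$, and the words of $\mathcal C_Q$ that are not heavy have total probability at most $g/2$. So with probability at least $g/2$, $\mathbf X\in\mathcal T(Q_X)$ and $\mathbf Y$ is heavy. Given any such $\mathbf X$, the pair $(\mathbf X,\mathbf Y)$ has type $Q_{XY}$. By (1) and (2), the triple then has type $Q$ with probability $\asymp e^{-nD_W}$. Hence

$$
p\gtrsim e^{-n[D_G+D_W]}.
$$

*The ceiling of $\nu$.* At most $e^{nH_Q(X|Y,Z)}$ vectors $\mathbf x$ contribute to $\nu(\mathbf y,\mathbf z)$, and each contributes the amount (3). Thus

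$$
\nu(\mathbf y,\mathbf z)\le e^{-n[H_Q(Z|Y)+I_Q(X;Y)+D_G+D_W]}. \tag{13}
$$

Let $q$ be uniform on $\mathcal T(Q_Z)$, so that $q(\mathbf z)\ge e^{-nH_Q(Z)}$ wherever $\nu>0$. By (12) and (13), $\nu(\mathbf y,\mathbf z)\le KP(\mathbf y)q(\mathbf z)$ holds everywhere with some

$$
K\asymp e^{n[I_Q(Y;Z)+\Delta-D_W]}.
$$

Since $M-1\asymp e^{nR}$, Lemma 2 gives

$$
P_{\rm e}(f)\gtrsim e^{-n[D_G+D_W]}\min\big\{1,\ e^{-n[I_Q(Y;Z)+D_G+\Delta-R]}\big\}\ge e^{-n[J(Q)+\Delta]},
$$

which is (11).

Now choose $Q$ to minimize $J$ over $\mathcal Q_n$, and average over $f$. The encoder is covering with probability $1-\eta_n\to1$. By (8), every decoder therefore has $\limsup_n(-\frac1n\log\bar P_{\rm e})\le E(R)+\Delta$. The ML decoder is at least as good as the universal one, so it also satisfies the first inequality in (7), which was proved in Section 5. ∎

## 7. Summary and Conclusion

We have rederived the exponent of Merhav's universal decoder and shown that it equals the ML exponent for every discrete memoryless channel. The exponent takes the shorter form

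$$
E(R)=\inf_{Q\in\mathcal Q}\big\{D_G+D_W+[I_Q(Y;Z)+D_G-R]_+\big\}.
$$

The randomness of the quantizer is used only in the covering estimate (4) and in the mean (10). The lower bound uses only the sizes of the sub-codes and the joint type of each source vector with its reproduction.

## Appendix: Proof of Eq. (8)

Since $G$ is positive, $J$ and $J_-$ are continuous on the compact set of distributions $Q$ that vanish wherever $W(z|x)=0$. They are therefore uniformly continuous on this set, which contains $\mathcal Q$ and $\mathcal Q_n$. By Lemma 1, it suffices to show that every member of either of these two sets is within $o(1)$ of a member of the other.

Write the given member as $Q_{XY}(x,y)V(z|x,y)$, taking $V(\cdot|x,y)=W(\cdot|x)$ when $Q_{XY}(x,y)=0$. Replace $Q_{XY}$ by a nearby $Q'_{XY}$ in $\mathcal S$ or $\mathcal S_n$, as provided by Section 3.2. If the target set is $\mathcal Q$, we are done. If it is $\mathcal Q_n$, also round each number $nQ'_{XY}(x,y)V(z|x,y)$ up or down, preserving the integer sums over $z$. This changes each probability by at most $1/n$ and keeps zero entries at zero, so the result lies in $\mathcal Q_n$. ∎
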